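\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bR{\mathbb R}
\newcommand\e{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\bI{\mathrm I}
\newcommand\wh{\widehat}
\newcommand\eps{\varepsilon}
\newcommand\pto{\stackrel{\mathbb P}{\to}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\var{Var}
\DeclareMathOperator\cov{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\Large The limiting spectrum of sample covariance matrices\\
under an arbitrary sparse dependency graph
\end{center}
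\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a centred isotropic random vector in $\bR^p$ have a dependency graph with $o(p^2)$ edges. We prove that its sample covariance matrices obey the Marchenko--Pastur law if and only if its squared norm, divided by $p$, tends to one in probability. This removes the dominating set hypothesis from the isotropic part of a theorem of Yaskov. We also extend the anisotropic part. The proofs use a necessary and sufficient condition for the Gaussian limiting spectrum, which we establish for arbitrarily dependent entries and any population covariance of bounded norm.
\end{abstract}

\section{Introduction}

Many procedures of high-dimensional statistics are analysed through the eigenvalues of
\[
\wh\Sigma_n=\frac1n\sum_{k=1}^n\x_{pk}\x_{pk}^\top,
\]
where $\x_{p1},\dots,\x_{pn}$ are independent copies of a random vector $\x_p$ in $\bR^p$ and $p/n\to\rho\in(0,\infty)$. For a symmetric $p\times p$ matrix $A$, let $\mu_A$ be the probability measure that gives mass $1/p$ to each eigenvalue, counted with multiplicity. We ask when $\mu_{\wh\Sigma_n}$ has the same limit as for Gaussian data with the same covariance, the limit that goes back to Marchenko and Pastur \cite{MP}.

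The usual sufficient condition is that all quadratic forms $\x_p^\top A_p\x_p$ with bounded $\|A_p\|$ concentrate up to $o(p)$; see \cite{BZ}, \cite{PP}, \cite{Y16}. It has been verified for block-independent and tensor models in \cite{BVZ}, \cite{Yten}, \cite{CM}, and a quantitative version of it yields local laws \cite{MM}. It is not necessary, and sufficient conditions of other kinds are given in \cite{A}, \cite{Bo}, \cite{Ysuf}. The necessary and sufficient conditions known to us involve the resolvent of $\wh\Sigma_n$ itself \cite{Y16}, or concern the spectra of all projections of $\x_p$ simultaneously \cite{Y15}, \cite{X}. The subject is surveyed in \cite{Ysur}. (We could not consult the full texts of \cite{Ysuf} and \cite{Ysur}, so we make no detailed comparison with them.)

The closest work is that of Yaskov \cite{Y}. There $\x_p$ has a dependency graph with maximum degree $o(p)$ and with a dominating set that meets each ball of radius three in $O(1)$ points. For such graphs, concentration of the single form $\x_p^\top\x_p$ gives the Gaussian limit. The dominating set hypothesis holds for block-independent and $m$-dependent entries. It fails when balls grow quickly, as they do for hypercubes and for the graphs of tensor models.

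We show that in the isotropic case this hypothesis can be dropped, and that the maximum degree can be replaced by the average degree. The same is true for bounded covariance matrices with summable or nonnegative entries. For a general covariance matrix, it suffices that balls of radius two have $o(p)$ vertices. These results contain the spectral theorem of \cite{Y}.

On an arbitrary sparse graph we do not prove concentration of all quadratic forms. Instead we show, with no assumption on the dependence, that the Gaussian limit is equivalent to two conditions: concentration of the forms built from powers of the population covariance, and a tail bound for the inner product of two independent copies of $\x_p$. The main step is that the tail bound allows us to replace the random resolvent by its mean inside a quadratic form. We then verify the conditions by deleting the neighbourhood of a vertex, a device borrowed from Stein's method for local dependence (see \cite{CS}).

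Section \ref{mr} states the results and gives examples. They are proved in Section \ref{proofs}, apart from two auxiliary lemmas left to the Appendix.

\section{Main results}\label{mr}

Throughout, $p=p(n)$, $p/n\to\rho\in(0,\infty)$, and limits are taken as $n\to\infty$. All random vectors live on one probability space. The vector $\x_p=(X_i)_{i=1}^p$ has finite second moments, $\Sigma_p=\e\x_p\x_p^\top$, and $\x_p'$ is an independent copy of $\x_p$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_2$ for the Frobenius norm. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. For $A=(a_{ij})$, put $A^{\rm abs}=(|a_{ij}|)$.

We always assume that $\mu_{\Sigma_p}$ converges weakly to a probability measure $\mu$ on $\bR_+$. Let $\nu$ be the limiting spectral distribution for Gaussian data. Its Stieltjes transform $s(z)=\int(\lambda-z)^{-1}\nu(d\lambda)$ solves
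\begin{equation}\label{st}
s(z)=\int\frac{\mu(d\lambda)}{\lambda(1-\rho-\rho zs(z))-z},\qquad {\rm Im}\,z>0.
\end{equation}
For $\mu=\delta_1$, $\nu$ is the Marchenko--Pastur law with parameter $\rho$. The property we study is
\begin{equation}
\p(\mu_{\wh\Sigma_n}\to\nu\text{ weakly})=1.\tag{U}
\end{equation}
The standard sufficient condition is as follows.

\begin{theorem}[{\cite[Theorem 2.1]{Y}}]\label{known}
Property {\rm(U)} holds under the two assumptions

{\rm(A1)} $(\x_p^\top A_p\x_p-\tr\Sigma_pA_p)/p\pto0$ for all positive semidefinite $A_p$ with $\|A_p\|\le1$,

{\rm(A2)} $\tr\Sigma_p^2=o(p^2)$.
\end{theorem}

Our first result replaces (A1) by conditions that are also necessary. Consider

\smallskip
(B0) $(\|\x_p\|^2-\tr\Sigma_p)/p\pto0$,

(B1) $(\x_p^\top\Sigma_p^k\x_p-\tr\Sigma_p^{k+1})/p\pto0$ for each integer $k\ge0$,

(B2) $p\,\p(|\x_p^\top\x_p'|>\eps p)\to0$ for each $\eps>0$.

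\smallskip\noindent
Condition (B0) is the case $k=0$ of (B1).

\begin{theorem}\label{crit}
If $\|\Sigma_p\|=O(1)$, then {\rm(U)} is equivalent to {\rm(B1)} and {\rm(B2)} together. In particular, for $\Sigma_p=I_p$ the Marchenko--Pastur law holds if and only if $\|\x_p\|^2/p\pto1$ and {\rm(B2)} holds.
\end{theorem}

The necessity of (B0) for $\Sigma_p=I_p$ is due to \cite{Y16}. The nearest sufficient condition we know is Boedihardjo's \cite{Bo}. It allows a fluctuating norm, but requires bounded fourth moments of all one-dimensional marginals, which for isotropic vectors gives $\e(\x_p^\top\x_p')^4=O(p^2)$. Condition (B2) already follows from $\e(\x_p^\top\x_p')^4=o(p^3)$.

\begin{definition}
Let $G$ be a graph on $V=\{1,\dots,p\}$. A vector $(X_i)_{i\in V}$ is \emph{$G$-dependent} if $(X_i)_{i\in I}$ and $(X_j)_{j\in J}$ are independent for all disjoint $I,J\subseteq V$ with no edge between them. We denote by $B_r(i)$ the set of vertices within distance $r$ of $i$, including $i$, and put
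\[
T_{ri}=\frac1p\sum_{j\in B_r(i)}X_j^2 .
\]
\end{definition}

The Lindeberg condition suited to this model is
\begin{equation}
\frac1p\sum_{i=1}^p\e X_i^2\,\bI(T_{1i}>\eps)\to0\quad\text{for each }\eps>0.\tag{L}
\end{equation}
Here is our main theorem.

\begin{theorem}\label{main}
Let $\x_p$ be centred and $G_p$-dependent, where $G_p$ has $o(p^2)$ edges, and let $\|\Sigma_p\|=O(1)$.

{\rm(a)} Conditions {\rm(B0)} and {\rm(L)} are equivalent, and they imply {\rm(B2)}. Hence {\rm(U)} is equivalent to {\rm(B1)}.

{\rm(b)} If $\|\Sigma_p^{\rm abs}\|=O(1)$, or if $\sum_i|B_2(i)|=o(p^2)$, then {\rm(U)}, {\rm(B0)} and {\rm(L)} are equivalent.

In particular, for $\Sigma_p=I_p$ the Marchenko--Pastur law holds if and only if $\|\x_p\|^2/p\pto1$.
\end{theorem}

The first hypothesis in (b) holds when $\Sigma_p$ has bounded absolute row sums, and also when its entries are nonnegative. Under the assumptions of the theorem, (L) holds whenever the $X_i^2$ are uniformly integrable over $i$ and $p$, because
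\[
\e X_i^2\bI(T_{1i}>\eps)\le\e X_i^2\bI(X_i^2>M)+M\e T_{1i}/\eps .
\]
The next result needs no bound on $\|\Sigma_p\|$ or on the variances.

\begin{theorem}\label{unb}
Let $\x_p$ be centred and $G_p$-dependent, with $\max_i|B_2(i)|=o(p)$. If $\tr\Sigma_p/p\to c<\infty$ and $\|\x_p\|^2/p\pto c$, then {\rm(U)} holds.
\end{theorem}

Let us compare these statements with \cite[Theorem 2.5]{Y}. That theorem assumes that $G_p$ has maximum degree $\Delta=o(p)$, and has a dominating set with at most $d=O(1)$ points in each ball of radius three. Every vertex of $B_2(i)$ is then within distance one of a dominating vertex in $B_3(i)$, so
\begin{equation}\label{dom}
|B_2(i)|\le d(\Delta+1).
\end{equation}
Thus Theorem \ref{unb} contains its anisotropic assertion, and Theorem \ref{main} contains its isotropic equivalence. One case is not settled here: we do not know whether (B0) implies (B1) under the assumptions of Theorem \ref{main} when both hypotheses in (b) fail.

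\begin{example}(Functions of overlapping sets of variables)
Let $\xi_1,\dots,\xi_N$ be independent, and let $X_i=f_i(\xi_s:s\in S_i)$, $1\le i\le p$, be centred and orthonormal. Suppose that only $o(p^2)$ pairs $S_i,S_j$ intersect. By Theorem \ref{main}, the Marchenko--Pastur law is equivalent to $\|\x_p\|^2/p\pto1$.

For instance, let the $S_i$ be all subsets of size $m\ge2$, with $m^2=o(N)$. Then $\Delta+1\le pm^2/N$, while $B_2(i)=V$. By \eqref{dom}, $d\ge N/m^2\to\infty$, so \cite{Y} does not apply. The products $f_i=\prod_{s\in S_i}\xi_s$ are the tensor model of \cite{BVZ} and \cite{Yten}. Here the $f_i$ are arbitrary.
\end{example}

\begin{example}(Graphs of moderate degree)
Since $|B_2(i)|\le1+\Delta^2$, Theorem \ref{unb} covers every graph with $\Delta=o(\sqrt p)$. For the hypercube $\{0,1\}^m$ we have $\Delta=m$ and $|B_2(i)|\ge m^2/2$, so \eqref{dom} again forces $d\to\infty$.
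\end{example}

\begin{example}(Sharpness)
As is known for block models \cite{BVZ}, $o(p^2)$ cannot be replaced by a small multiple of $p^2$. Theorem \ref{crit} gives a short proof. Fix $q$ and let $p=qm$. Let $\x_p$ consist of $q$ independent blocks, each uniform on $\{\pm\sqrt m\,e_1,\dots,\pm\sqrt m\,e_m\}\subset\bR^m$. Then $\Sigma_p=I_p$, $\|\x_p\|^2=p$, and the graph has at most $p^2/(2q)$ edges. However,
\[
p\,\p(|\x_p^\top\x_p'|=p/q)\ge q^2(1-1/m)^{q-1}\to q^2,
\]
so (B2) and (U) fail.
\end{example}

\section{Proofs}\label{proofs}

We omit the index $p$ from $\x_p$ and $\Sigma_p$. Two standard facts are used repeatedly. First, if $T_n\ge0$, $T_n\pto c$ and $\e T_n\to c$, then $\e|T_n-c|\to0$. Second, the distribution functions of $\mu_A$ and $\mu_B$ differ by at most ${\rm rank}(A-B)/p$; see \cite[Theorem A.43]{BS}.

\begin{proof}[Proof of Theorem \ref{crit}]
Fix $K\ge1$ with $\|\Sigma\|\le K$. Put $c_k=\int\lambda^kd\mu=\lim\tr\Sigma^k/p$ and $m_k=\int\lambda^kd\nu$. The classical moment formula (\cite{Yin}, \cite[Chapter 4]{BS}) gives $m_1=c_1$ and
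\begin{equation}\label{mom}
m_2=c_2+\rho c_1^2,\qquad
m_4=c_4+\rho(4c_1c_3+2c_2^2)+6\rho^2c_1^2c_2+\rho^3c_1^4 .
\end{equation}

\emph{Step 1: truncation.} For $L\ge K+1$, set
\[
\y=\x\,\bI(\|\x\|^2\le Lp),\qquad\Lambda=\e\y\y^\top\preceq\Sigma .
\]
Define $\y'$ and $\y_k$ from $\x'$ and $\x_{pk}$ in the same way, and let $\wh\Lambda=n^{-1}\sum_k\y_k\y_k^\top\preceq\wh\Sigma_n$. Except in Step 5, we take $L=K+1$. For every symmetric $B$,
\begin{equation}\label{easy}
\e|\y^\top B\y|\le K\|B\|_1,\qquad
\e(\y^\top B\y)^2\le Lp\,\e\|B\y\|^2\le KLp\|B\|_2^2 .
\end{equation}
If (B0) holds, then, since $c_1<L$,
\begin{equation}\label{shell}
\e\big|\|\x\|^2/p-c_1\big|\to0,\qquad
\|\Sigma-\Lambda\|_1=\e\|\x\|^2\bI(\|\x\|^2>Lp)=o(p).
\end{equation}
Moreover, under (B0), condition (B2) is equivalent to
\begin{equation}\label{four}
\e(\y^\top\y')^4=o(p^3).
\end{equation}
Indeed, $\e(\y^\top\y')^2\le K^2p$ and $\e[(\x^\top\x')^2\mid\x]\le K\|\x\|^2$, which give
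\begin{align*}
\e(\y^\top\y')^4&\le\eps^2K^2p^3+L^4p^4\,\p(|\x^\top\x'|>\eps p),\\
\p(|\x^\top\x'|>\eps p)&\le(\eps p)^{-4}\e(\y^\top\y')^4+2K(\eps p)^{-2}\|\Sigma-\Lambda\|_1 .
\end{align*}

\emph{Step 2: two fixed points.} Choose $t_0>0$ such that $t_0^2\ge2KLp/n$ for all $n$, and $1-\rho+\rho ts(-t)>0$ for all $t\ge t_0$. This is possible because $ts(-t)\to1$ as $t\to\infty$. On the set $\mathcal D=\{R:0\preceq R\preceq t_0^{-1}I_p\}$ of symmetric matrices, define
\[
H(R)=\e\frac{\y\y^\top}{1+\y^\top R\y/n},\qquad
H_0(R)=\frac{\Sigma}{1+\tr(\Sigma R)/n}.
\]
Both maps are Lipschitz in $\|\cdot\|_1$ with constant $KLp/n$; for $H$, use \eqref{easy}. Hence, for $t\ge t_0$, the maps $R\mapsto(tI_p+H(R))^{-1}$ and $R\mapsto(tI_p+H_0(R))^{-1}$ are contractions of $\mathcal D$ with constant $1/2$. Let $R_t$ and $S_t$ be their respective fixed points. For every $R\in\mathcal D$,
\begin{equation}\label{stab}
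\|R-R_t\|_1\le2\|R-(tI_p+H(R))^{-1}\|_1\le\frac2t\|(tI_p+H(R))R-I_p\|_1 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{gauss}
For each $t\ge t_0$ there is $b_t\in(0,1]$ such that $\|S_t-f_t(\Sigma)\|\to0$, where $f_t(\lambda)=1/(t+b_t\lambda)$. Also, $\tr S_t/p\to s(-t)$.
\end{lemma}

Let $\mathcal F$ be the set of continuous functions $f$ on $[0,K]$ such that
\[
\e|\x^\top f(\Sigma)\x-\tr\Sigma f(\Sigma)|=o(p).
\]
The left side is at most $2Kp\max|f|$, so $\mathcal F$ is a closed subspace of $C[0,K]$. Suppose that (B0) holds. Then $\|\x\|^2/p$ is uniformly integrable. Thus (B1) says that $\mathcal F$ contains all polynomials, that is, $\mathcal F=C[0,K]$. By \eqref{shell} and Lemma \ref{gauss},
\begin{equation}\label{ft}
f_t\in\mathcal F\quad\Longleftrightarrow\quad\e|\y^\top S_t\y-\tr\Sigma S_t|=o(p).
\end{equation}

\emph{Step 3: the resolvent.} We claim that (B0) and (B2) imply
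\begin{equation}\label{equiv}
\e\tr(tI_p+\wh\Sigma_n)^{-1}=\tr R_t+o(p),\qquad t\ge t_0 .
\end{equation}
Let $W=(tI_p+\wh\Lambda)^{-1}$. Let $W_n$ be the same matrix with the term $\y_n\y_n^\top/n$ removed, and $W_{nk}$ the one with the $k$th term removed as well. Put $\bar W=\e W_n\in\mathcal D$ and $Z=W_n-\bar W$. Working with the mean resolvent is common in the theory of deterministic equivalents; see, e.g., \cite{LC}. The point here is to prove, without (A1), that
\begin{equation}\label{key}
\e(\y_n^\top Z\y_n)^2=o(p^2).
\end{equation}
On the space of symmetric matrices with inner product $\tr AB$, consider the positive semidefinite operators
\[
\mathcal CB=\e[Z\tr(ZB)],\qquad\mathcal TB=\e[\y\y^\top(\y^\top B\y)].
\]
Write $\Tr$ for the trace of such operators. Then $\Tr\mathcal T^2=\e(\y^\top\y')^4$ and $\Tr\mathcal C=\e\|Z\|_2^2\le p/t^2$. By the Sherman--Morrison formula, for $k<n$,
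\[
|\tr B(W_n-W_{nk})|\le|\y_k^\top W_{nk}BW_{nk}\y_k|/n .
\]
Since $W_{nk}$ is independent of $\y_k$, the Efron--Stein inequality \cite[Section 3.1]{BLM} and \eqref{easy} give
\[
\var(\tr BW_n)\le\sum_{k<n}\e\big(\tr B(W_n-W_{nk})\big)^2\le\frac{KLp}{nt^4}\|B\|_2^2 .
\]
So $\|\mathcal C\|=O(1)$, and $\Tr\mathcal C^2\le\|\mathcal C\|\Tr\mathcal C=O(p)$. As $Z$ and $\y_n$ are independent, \eqref{four} yields
\[
\e(\y_n^\top Z\y_n)^2=\Tr(\mathcal{CT})\le(\Tr\mathcal C^2)^{1/2}(\Tr\mathcal T^2)^{1/2}=O(p^{1/2})\,o(p^{3/2}).
\]
This proves \eqref{key}.

Take expectations in $(tI_p+\wh\Lambda)W=I_p$ and use exchangeability and the Sherman--Morrison formula. This gives the first identity below, and independence gives the second:
\begin{align*}
I_p&=t\,\e W+\e\frac{\y_n\y_n^\top W_n}{1+\y_n^\top W_n\y_n/n},\\
(tI_p+H(\bar W))\bar W&=t\bar W+\e\frac{\y_n\y_n^\top W_n}{1+\y_n^\top\bar W\y_n/n}.
\end{align*}
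We have $\|W-W_n\|_1\le1/t$. Subtracting,
\[
\|(tI_p+H(\bar W))\bar W-I_p\|_1\le1+\frac{Lp}{nt}\,\e|\y_n^\top Z\y_n|=o(p).
\]
By \eqref{stab}, $\e\tr W=\tr R_t+o(p)$. Finally,
\[
\e\|W-(tI_p+\wh\Sigma_n)^{-1}\|_1\le t^{-2}\,\e\tr(\wh\Sigma_n-\wh\Lambda)=t^{-2}\|\Sigma-\Lambda\|_1=o(p),
\]
and \eqref{equiv} follows.

\emph{Step 4: {\rm(B1)} and {\rm(B2)} imply {\rm(U)}.} By \eqref{shell} and \eqref{ft},
\[
\|H(S_t)-H_0(S_t)\|_1\le\frac{Lp}n\,\e|\y^\top S_t\y-\tr\Sigma S_t|+\|\Sigma-\Lambda\|_1=o(p).
\]
So \eqref{stab} with $R=S_t$ gives $\|S_t-R_t\|_1=o(p)$. By \eqref{equiv} and Lemma \ref{gauss}, the mean of $p^{-1}\tr(tI_p+\wh\Sigma_n)^{-1}$ tends to $s(-t)$. Changing one observation changes this variable by at most $1/(pt)$. The bounded differences inequality \cite[Section 6.1]{BLM} and the Borel--Cantelli lemma show that it tends to $s(-t)$ almost surely, for all rational $t\ge t_0$. These values determine the Stieltjes transform, so every vague limit point of $\mu_{\wh\Sigma_n}$ equals $\nu$. This is (U).

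In the remaining steps we assume (U). We need a second lemma from the Appendix.

\begin{lemma}\label{moments}
Under {\rm(U)}, $\limsup p^{-1}\e\tr\wh\Lambda^k\le m_k$ for all fixed $L$ and $k\ge1$.
\end{lemma}

\emph{Step 5: {\rm(U)} implies {\rm(B0)}.} Let $\tau_L=\limsup\|\Sigma-\Lambda\|_1/p$. The mean rank of $\wh\Sigma_n-\wh\Lambda$ is at most $n\p(\x\ne\y)\le nK/L$. The rank inequality therefore gives, for each $a>0$,
\[
c_1-\tau_L=\liminf\frac{\e\tr\wh\Lambda}p\ge\int\min(\lambda,a)\,d\nu-\frac{aK}{\rho L}.
\]
Let $L\to\infty$ and then $a\to\infty$. Since $m_1=c_1$, we get $\tau_L\to0$. Next,
\[
\frac{\e\tr\wh\Lambda^2}p=\frac{\e\|\y\|^4}{np}+\frac{n-1}{np}\tr\Lambda^2,\qquad
\tr\Lambda^2\ge\tr\Sigma^2-2K\|\Sigma-\Lambda\|_1 .
\]
By Lemma \ref{moments} and \eqref{mom}, $\limsup\e\|\y\|^4/p^2\le c_1^2+2K\tau_L/\rho$. Hence
\[
\limsup\e(\|\y\|^2/p-c_1)^2\le(2K/\rho+2c_1)\tau_L .
\]
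Since $\p(\x\ne\y)\le K/L$, letting $L\to\infty$ proves (B0).

\emph{Step 6: {\rm(U)} implies {\rm(B2)}.} Write $(n)_j=n(n-1)\cdots(n-j+1)$ and $\Gamma=\e[\|\y\|^2\y\y^\top]$. Grouping the terms of $\tr\wh\Lambda^4$ by coincidences among the four indices, we obtain
\begin{align*}
n^4\e\tr\wh\Lambda^4={}&(n)_4\tr\Lambda^4+(n)_3\big(4\e[\|\y\|^2\y^\top\Lambda^2\y]+2\e(\y^\top\Lambda\y)^2\big)\\
&+(n)_2\big(4\e[\|\y\|^4\y^\top\Lambda\y]+2\tr\Gamma^2+\e(\y^\top\y')^4\big)+n\e\|\y\|^8 .
\end{align*}
By \eqref{shell}, $\tr\Lambda^j/p\to c_j$, and the bounded variable $\|\y\|^2/p$ tends to $c_1$ in probability. Thus
\[
\frac{\e[\|\y\|^2\y^\top\Lambda^2\y]}{p^2}\to c_1c_3,\qquad
\frac{\e[\|\y\|^4\y^\top\Lambda\y]}{p^3}\to c_1^2c_2,\qquad
\frac{\e\|\y\|^8}{p^4}\to c_1^4 .
\]
Also $\|\Gamma/p\|\le KL$ and $\|\Gamma/p-c_1\Lambda\|_1=o(p)$, so $\tr\Gamma^2/p^3\to c_1^2c_2$. Lastly, $\e(\y^\top\Lambda\y)^2\ge(\tr\Lambda^2)^2$. Comparing with \eqref{mom},
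\[
\frac{\e\tr\wh\Lambda^4}p\ge m_4-o(1)+(\rho^2+o(1))\frac{\e(\y^\top\y')^4}{p^3}.
\]
Lemma \ref{moments} now gives \eqref{four}, and hence (B2).

\emph{Step 7: {\rm(U)} implies {\rm(B1)}.} We use the strictness of Jensen's inequality, as do the converse theorems of \cite{Y16} and \cite{X}. The functionals below are modelled on the deterministic equivalents for log-determinants (cf.\ \cite{HLN}). For $t\ge t_0$ and invertible $R\in\mathcal D$, put
\begin{align*}
F_t(R)&=n\,\e\log(1+\y^\top R\y/n)+t\tr R-\log\det R,\\
F^0_t(R)&=n\log(1+\tr(\Sigma R)/n)+t\tr R-\log\det R .
\end{align*}
The second derivative of $-\log\det R$ in a symmetric direction $B$ is $\tr(R^{-1}B)^2\ge t_0^2\|B\|_2^2$. That of the first term is at least $-KLp\|B\|_2^2/n$ in both cases, by \eqref{easy} and by $(\tr\Sigma B)^2\le K^2p\|B\|_2^2$. So both functionals are convex. Their gradients are $H(R)+tI_p-R^{-1}$ and $H_0(R)+tI_p-R^{-1}$. Hence $R_t$ minimises $F_t$, and $S_t$ minimises $F_t^0$.

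By minimality, for $v>u\ge t_0$,
\[
(v-u)\tr R_v\le F_v(R_v)-F_u(R_u)\le(v-u)\tr R_u .
\]
It follows that $F_v(R_v)-F_t(R_t)=\int_t^v\tr R_u\,du$, and the same holds for $F^0$ and $S$. Put $D(t)=F^0_t(S_t)-F_t(R_t)$. By (U), \eqref{equiv} and Lemma \ref{gauss}, $\tr S_u-\tr R_u=o(p)$ for each $u\ge t_0$. Both traces lie in $[0,p/t_0]$, so bounded convergence gives $D(v)-D(t)=o(p)$ for fixed $v>t$. Moreover,
\[
D(v)\le F_v^0(R_v)-F_v(R_v)\le\tr\Sigma R_v\le Kp/v .
\]
As $v$ is arbitrary, $\limsup D(t)/p\le0$.

Now let $\xi=\y^\top S_t\y/n$ and $\xi_0=\tr(\Sigma S_t)/n$. Both lie in $[0,\theta]$, where $\theta=Lp/(nt)$, and $\e\xi\le\xi_0$. Taylor's formula at $\xi_0$ gives
\[
D(t)\ge F_t^0(S_t)-F_t(S_t)=n\big(\log(1+\xi_0)-\e\log(1+\xi)\big)\ge\frac{n\,\e(\xi-\xi_0)^2}{2(1+\theta)^2}.
\]
Hence $\e(\xi-\xi_0)^2\to0$, and $f_t\in\mathcal F$ by \eqref{ft}. Thus $\mathcal F$ contains $1/(\lambda+a)$ for arbitrarily large $a$, namely $a=t/b_t$. If $\mathcal F$ contains $\lambda^j$ for all $j<k$, then it contains
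\[
a^{k+1}\Big(\frac1{\lambda+a}-\sum_{j<k}\frac{(-\lambda)^j}{a^{j+1}}\Big)=\frac{(-\lambda)^ka}{\lambda+a}
\]
for these $a$, and hence the uniform limit $(-\lambda)^k$. By induction $\mathcal F$ contains all polynomials, which gives (B1).
\end{proof}

We turn to centred $G$-dependent vectors. Put $\sigma_i^2=\e X_i^2$ and $T=\|\x\|^2/p$. For $J\subseteq V$ and $r\in\{1,2\}$, let
\[
\ell_r(J)=\frac1p\sum_{i\in J}\e\big[(X_i^2+\sigma_i^2)\min(1,T_{ri})\big],\qquad\ell_r=\ell_r(V).
\]
For $U\subseteq V$, let $\x^U$ be the vector $\x$ with its entries in $U$ replaced by zeros.

\begin{lemma}\label{lind}
If $\e|T-c|\to0$ and $\sum_{i\in J}\sum_{j\in B_r(i)}\sigma_i^2\sigma_j^2=o(p^2)$, then $\ell_r(J)\to0$.
\end{lemma}

\begin{proof}
We have $\min(1,T_{ri})\le\min(1,|T-c|)+|T-T_{ri}-c|$, and $X_i$ is independent of $T-T_{ri}$. Therefore
\[
\ell_r(J)\le\e[T\min(1,|T-c|)]+\frac1p\sum_{i\in J}\sigma_i^2\big(\e|T-c|+2\e T_{ri}\big).
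\]
The first term is at most $(1+c)\e|T-c|$. The second tends to zero by the assumptions.
\end{proof}

\begin{lemma}\label{inner}
Let $\|\Sigma\|\le K$ and $L\ge1$, and define $\y,\y'$ as in Step 1. Then
\[
\e(\y^\top\y')^4\le9KL^{5/2}p^3\sqrt{\ell_1}.
\]
\end{lemma}

\begin{proof}
Put $\bu=\y'$, $a=\sqrt{Lp}$, $\chi(s)=\min(1,\max(2-s,0))$, and
\[
g(\bv)=\bu^\top\bv\;\chi(\|\bv\|/a),\qquad\bv\in\bR^p .
\]
Since $\|\bu\|\le a$ and $s\chi(s)\le1$, the function $g$ is bounded by $a^2$ and is $3a$-Lipschitz. Write $\x^i=\x^{B_1(i)}$. Then
\[
|g(\x)-g(\x^i)|\le3Lp\,\omega_i,\qquad\omega_i=\min(1,\sqrt{T_{1i}}).
\]
The centred variable $X_i$ is independent of $(\bu,\x^i)$, so $\e[u_iX_ig(\x^i)^3]=0$. Put $h_i=g(\x)^2+g(\x^i)^2$. Using $|\alpha^3-\beta^3|\le\frac32|\alpha-\beta|(\alpha^2+\beta^2)$, we get
\begin{align*}
\e(\bu^\top\y)^4&\le\e[\bu^\top\x\,g(\x)^3]=\sum_i\e\big[u_iX_i(g(\x)^3-g(\x^i)^3)\big]\\
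&\le\frac92Lp\sum_i\e[|u_iX_i|\omega_ih_i]
\le\frac92Lp\Big(\sum_i\e[u_i^2h_i]\Big)^{1/2}\Big(\sum_i\e[X_i^2\omega_i^2h_i]\Big)^{1/2}.
\end{align*}
The second moment matrices of $\x$, $\x^i$ and $\bu$ have norms at most $K$. Hence $\e[h_i\mid\bu]\le2KLp$ and, by $s\chi(s)\le1$, also $\e[h_i\mid\x]\le2KLp$. The two sums are thus at most $2KL^2p^2$ and $2KLp^2\ell_1$, respectively.
\end{proof}

\begin{lemma}\label{quad}
Let $T$ be uniformly integrable and let $A=A_p$ be symmetric. Suppose that either

{\rm(i)} $\ell_2\to0$ and $\|A\|\le1$, or

{\rm(ii)} $\ell_1\to0$ and $\|A^{\rm abs}\|\le1$.

\noindent Then $(\x^\top A\x-\tr\Sigma A)/p\pto0$.
\end{lemma}

\begin{proof}
In both cases $\|A\|\le1$. Let $Q=(\x^\top A\x-\tr\Sigma A)/p$. For $\bv\in\bR^p$, let $\phi(\bv)$ be the point of $[-1,1]$ nearest to $(\bv^\top A\bv-\tr\Sigma A)/p$. Then $\e[Q\phi(\x)]=\e\min(|Q|,Q^2)$, so it suffices to show that this tends to zero. Take $r=2$ in case (i) and $r=1$ in case (ii), and put $w_i=2\min(1,\sqrt{TT_{ri}})$. Note that
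\begin{equation}\label{lip}
|\phi(\x)-\phi(\x^U)|\le2\min\big(1,\|\x\|\,\|\x-\x^U\|/p\big).
\end{equation}

In case (i), put $\phi_i=\phi(\x^{B_2(i)})$. We claim that $\cov(X_iX_j,\phi_i)=0$ for \emph{every} $j$. If $j\in B_1(i)$, then $(X_i,X_j)$ is independent of $\phi_i$. Otherwise $X_i$ is independent of $(X_j,\phi_i)$, and both $X_iX_j\phi_i$ and $X_iX_j$ have mean zero. This proves the claim. With $Y_i=X_i(A\x)_i$, it gives
\[
\e[Q\phi(\x)]=\frac1p\sum_i\e\big[(Y_i-\e Y_i)(\phi(\x)-\phi_i)\big],\qquad|\phi(\x)-\phi_i|\le w_i .
\]
In case (ii), the variable $\phi_{ij}=\phi(\x^{B_1(i)\cup B_1(j)})$ is independent of $(X_i,X_j)$. Hence
\[
\e[Q\phi(\x)]=\frac1p\sum_{i,j}a_{ij}\e\big[(X_iX_j-\e X_iX_j)(\phi(\x)-\phi_{ij})\big],
\]
and $|\phi(\x)-\phi_{ij}|\le w_i+w_j$ by \eqref{lip}.

Put $Z_i=|(A\x)_i|$ in case (i), and $Z_i=\sum_j|a_{ij}X_j|$ in case (ii). In both cases $\sum_iZ_i^2\le pT$. By the Cauchy--Schwarz inequality,
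\begin{align*}
\e[Q\phi(\x)]&\le\frac2p\sum_i\big(\e[|X_i|Z_iw_i]+\e[|X_i|Z_i]\,\e w_i\big)\\
&\le4(\e T)^{1/2}\Big(\frac1p\sum_i\e[(X_i^2+\sigma_i^2)w_i^2]\Big)^{1/2}.
\end{align*}
For $M\ge1$ we have $w_i^2\le4\bI(T>M)+4M\min(1,T_{ri})$. The last average is therefore at most $4\e[(T+\e T)\bI(T>M)]+4M\ell_r$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The variances are bounded and $\sum_i|B_1(i)|=o(p^2)$. Hence
\[
\sum_i\sum_{j\in B_1(i)}\sigma_i^2\sigma_j^2=o(p^2).
\]
For $0<\eps<1$,
\[
\eps\bI(T_{1i}>\eps)\le\min(1,T_{1i})\le\eps+\bI(T_{1i}>\eps).
\]
These two facts show that (L) is equivalent to $\ell_1\to0$. By \eqref{shell} and Lemma \ref{lind}, (B0) implies $\ell_1\to0$. For the converse, let $\psi(v)$ be the point of $[-1,1]$ nearest to $v-\e T$. Since $X_i$ is independent of $T-T_{1i}$,
\[
\e[(T-\e T)\psi(T)]=\frac1p\sum_i\e\big[(X_i^2-\sigma_i^2)(\psi(T)-\psi(T-T_{1i}))\big]\le2\ell_1 .
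\]
So $\ell_1\to0$ implies (B0). When these equivalent conditions hold, Lemma \ref{inner} gives \eqref{four} and hence (B2). As (B1) includes (B0), Theorem \ref{crit} shows that (U) is equivalent to (B1).

(b) By (a), it remains to derive (B1) from (B0). Under (B0), $T$ is uniformly integrable and $\ell_1\to0$. If $\|\Sigma^{\rm abs}\|=O(1)$, then $\|(\Sigma^k)^{\rm abs}\|\le\|\Sigma^{\rm abs}\|^k=O(1)$, and Lemma \ref{quad}(ii) applies to a constant multiple of $\Sigma^k$. If $\sum_i|B_2(i)|=o(p^2)$, then $\ell_2\to0$ by Lemma \ref{lind}, and Lemma \ref{quad}(i) applies instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
Let $\eta=\max_i|B_2(i)|/p\to0$ and $J=\{i:\sigma_i^2\le\eta^{-1/2}\}$. Then $|V\setminus J|\le\eta^{1/2}\tr\Sigma=o(p)$, and
\begin{equation}\label{small}
\sum_{i\in J}\sum_{j\in B_2(i)}\sigma_i^2\sigma_j^2\le\eta^{-1/2}\sum_j\sigma_j^2|B_2(j)|\le\eta^{1/2}p\tr\Sigma=o(p^2).
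\end{equation}
Since $\e|T-c|\to0$, Lemma \ref{lind} gives $\ell_2(J)\to0$.

The vector $\tilde\x=\x^{V\setminus J}$ is centred and $G_p$-dependent. The variables $\|\tilde\x\|^2/p\le T$ are uniformly integrable, and the quantity $\ell_2$ computed for $\tilde\x$ is at most $\ell_2(J)$. By Lemma \ref{quad}(i), $\tilde\x$ satisfies (A1). It satisfies (A2) by \eqref{small}, because $(\e X_iX_j)^2\le\sigma_i^2\sigma_j^2\,\bI(j\in B_1(i))$. Passing from $\x$ to $\tilde\x$ changes both $\Sigma$ and $\wh\Sigma_n$ by matrices of rank at most $2|V\setminus J|=o(p)$. Theorem \ref{known} for $\tilde\x$ and the rank inequality complete the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{gauss}]
We have $S_t=(tI_p+\beta\Sigma)^{-1}$, where $\beta=1/(1+\tr(\Sigma S_t)/n)\in(0,1]$ satisfies
\begin{equation}\label{beta}
\beta+\frac pn\int\frac{\beta\lambda}{t+\beta\lambda}\,\mu_\Sigma(d\lambda)=1 .
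\end{equation}
Put $b_t=1-\rho+\rho ts(-t)$, which lies in $(0,1]$ by the choice of $t_0$. Letting $z\to-t$ in \eqref{st} gives $s(-t)=\int f_t\,d\mu$. Consequently,
\[
b_t+\rho\int\frac{b_t\lambda}{t+b_t\lambda}\,\mu(d\lambda)=b_t+\rho(1-ts(-t))=1 .
\]
The left side of \eqref{beta}, as a function of $\beta\ge0$, has derivative at least one, and its value at $b_t$ tends to one. Hence $\beta\to b_t$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
Since $\wh\Lambda\preceq\wh\Sigma_n$, property (U) gives, for every $a>0$,
\[
\limsup\e\int\min(\lambda,a)^k\,d\mu_{\wh\Lambda}\le\int\min(\lambda,a)^k\,d\nu\le m_k .
\]
To remove the cutoff, we use the argument of Ahlswede and Winter \cite{AW}. Apply the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ to the $n$ independent summands of $\wh\Lambda$, one at a time. As $e^{\y\y^\top/n}\preceq I_p+e^{Lp/n}\y\y^\top/n$, this gives
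\[
\e\int e^\lambda\,d\mu_{\wh\Lambda}\le\big\|\e e^{\y\y^\top/n}\big\|^n\le\exp(Ke^{Lp/n})=O(1).
\]
Thus $\e\int\lambda^k\bI(\lambda>a)\,d\mu_{\wh\Lambda}\to0$ as $a\to\infty$, uniformly in $n$.
\end{proof}

\end{document}
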